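# Analytic periodic solutions for non-Hamiltonian Schrödinger equations in higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We construct small amplitude periodic solutions of the nonlinear Schrödinger equation on a cube of any dimension, with Dirichlet boundary conditions and a reversible analytic nonlinearity which may depend on the space variable. We assume no Hamiltonian structure, no smoothing and no arithmetic condition on the mass. The solutions are analytic in space and time, and their frequencies form a set of density one. The main point is a bound on the inverse of the linearised operator which does not use self-adjointness.*

## 1. Introduction and results

We study small time-periodic solutions of
$$iv_t-\Delta v+\mu v=f(x,\Phi v,\Phi\bar v),\qquad f(x,u,\bar u)=|u|^2u+F(x,u,\bar u),\tag{1.1}$$
on $[0,\pi]^D$, $D\ge2$, with Dirichlet boundary conditions. Here $\mu\in\mathbb R$ and $(\Phi u)_m=|m|^{-2s}u_m$ with $s\ge0$, so that $s=0$ gives the local equation. The function
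$$F(x,u,\bar u)=\sum_{p_1+p_2\ge4}F_{p_1,p_2}(x)\,u^{p_1}\bar u^{p_2}\tag{1.2}$$
is analytic near $\mathbb T^D\times\{(0,0)\}$. The coefficient $F_{p_1,p_2}$ is even in each $x_i$ if $p_1+p_2$ is odd, and odd in each $x_i$ otherwise. We therefore look for solutions on $\mathbb T^D$ which are *odd*, meaning odd in each $x_i$. Except in Theorem 4 the coefficients are real. The equation is then reversible under $v(x,t)\mapsto\bar v(x,-t)$, but in general it is not Hamiltonian.

The small divisor problem for such equations was solved in one dimension by Kuksin [11], Wayne [16] and Craig and Wayne [7], and in higher dimension by Bourgain [3], [4]. For (1.1) with $s>0$, Gentile and Procesi [9] found analytic periodic solutions for Diophantine $\mu$, and Gevrey ones for $\mu=0$. When $D\ge3$ they require
$$f=\partial_{\bar u}H(x,u,\bar u)+g(x,\bar u),\qquad H\ \text{real}.\tag{1.3}$$
This forces $\partial_uf$ to be real, and excludes for instance $F=u^5$. They avoid (1.3) for $D=2$, where the resonant clusters have two points, and leave higher dimensions open. In [10] they reach $s=0$, with Gevrey solutions and with (1.3) in every dimension.

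The periodic solutions of [2] and the quasi-periodic ones of [1], [5], [8], [13] also rest on a self-adjoint linearised operator. Sun, Lou and Geng [15] treat reversible systems on $\mathbb T^D$, but they assume conservation of momentum, which keeps the resonant blocks of bounded size. For the difficulty of obtaining analytic rather than Gevrey solutions when $D\ge2$, see [17].

Under (1.3) the resonant blocks are symmetric, so their inverses are controlled by their eigenvalues. In general one has only the determinant, and the loss is exponential in the size of the block. The usual clusters are much larger than their mutual distances, so this loss cannot be absorbed. We get round this in three steps.

1. We conjugate the linearised operator to one which preserves spheres in $\mathbb Z^D$. The required second Melnikov conditions are made uniform in the space index by a variant of the Töplitz–Lipschitz property of Eliasson and Kuksin [8]; see also [14].
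2. On a sphere we let the scale of a cluster depend on the point. Its distance from the other points can then be an arbitrary power of its diameter. This combines the separation arguments of Connes [6] and Bourgain [4] with a pigeonhole argument on resonant subspaces, in the spirit of Nekhoroshev [12].
3. We keep all objects holomorphic in the frequency and replace eigenvalue variation by a Cartan-type bound; compare [5].

Fix $\omega_0\ne0$ and put $\omega=\omega_0-\varepsilon$ and $\Phi v(x,t)=\sqrt\varepsilon\,u(x,\omega t)$. Then
$$(i\omega\partial_t-\Delta+\mu)u=\varepsilon\Phi f_\varepsilon(x,u,\bar u),\qquad f_\varepsilon=\varepsilon^{-3/2}f(x,\sqrt\varepsilon u,\sqrt\varepsilon\bar u).\tag{1.4}$$
Write $u=\sum u_{n,m}e^{i(nt+m\cdot x)}$. We say that $q(x,t)$ *continues with exponent $\kappa$* if there are $C,\sigma>0$ and a set $\mathfrak E$ such that
$$\lim_{\varepsilon\to0^+}\varepsilon^{-1}\,\mathrm{meas}(\mathfrak E\cap[0,\varepsilon])=1$$
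and, for every $\varepsilon\in\mathfrak E$, equation (1.4) has an odd solution, $2\pi$-periodic in $t$, with
$$\sum e^{\sigma(|n|+|m|)}|u_{n,m}-q_{n,m}|\le C\varepsilon^\kappa .$$
In particular the solution is analytic in $(x,t)$.

**Theorem 1.** *Let $\omega_0=D+\mu$ and $q=D^{s/2}(4/3)^{D/2}e^{it}\prod_i\sin x_i$. Let $\mathfrak R$ be the discrete set of rationals with denominator at most $1+3(4/3)^D$.*

*(i) If $\mu\notin\mathfrak R$, then $q$ continues with exponent $1$, for every $s\ge0$ and every $F$.*

*(ii) If $\mu\in\mathfrak R$ and $\mu>-D$, then for all but finitely many $s\ge0$ it continues with exponent $1/2$, for every $F$.*

*(iii) Exceptions do occur. Let $D\ge4$, $\mu=8-D$ and $(1+8/D)^s=(D+5)/9$. There is an $F$ satisfying (1.3) such that, for small $\varepsilon$, every odd $2\pi$-periodic solution has $\sup|u-q|\ge c\,\varepsilon^{1/4}$.*

With other linear modes there are no exceptions.

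**Theorem 2.** *For every $\mu\in\mathbb R$ there are infinitely many $m^*\in\mathbb N^D$ such that, with $\omega_0=|m^*|^2+\mu$, the function $q=|m^*|^s(4/3)^{D/2}e^{it}\prod_i\sin m_i^*x_i$ continues with exponent $1/2$, for every $s\ge0$ and every $F$.*

The existence statements follow from a general result. Let $Q=\{(n,m):\omega_0n=|m|^2+\mu\}$, with Fourier projection $\Pi_Q$, and let $\hat n=-i\partial_t$. Let $\mathcal T$ be the real space of odd trigonometric polynomials with spectrum in $Q$ and $\bar h(x,t)=h(x,-t)$. For $q\in\mathcal T$, the *bifurcation equation* and the associated operators on $\mathcal T$ are
$$\hat nq=\Pi_Q\Phi(|q|^2q),\qquad \mathcal J_\pm h=\hat nh-\Pi_Q\Phi(2|q|^2h\pm q^2\bar h).\tag{1.5}$$

**Theorem 3.** *Let $\mu\in\mathbb R$, $s\ge0$, $\omega_0\ne0$, and let $q\in\mathcal T$ solve the bifurcation equation, with $\mathcal J_+$ injective. Then $q$ continues with exponent $1/2$. The exponent is $1$ if the quartic part $F_4$ of $F$ satisfies $\Pi_QF_4(x,q,\bar q)=0$.*

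Reality of the coefficients cannot simply be dropped. For $F=i|u|^4u$ the quantity $\int\bar v\,\Phi v$ is strictly increasing, so there is no non-zero periodic solution. However, one real parameter removes the obstruction.

**Theorem 4.** *Let the coefficients in (1.2) be complex. Then Theorems 1(i), 1(ii) and 2 hold if $\mu$ is replaced in (1.4) by $\mu+i\varepsilon\beta$, for a suitable real $\beta=O(\varepsilon^\kappa)$. If $f=\partial_{\bar u}H$ with $H$ real, then $\beta=0$.*

**Remarks.** (1) Theorem 1(i) contains Theorem 1 of [9], and removes from it the condition (1.3), the smoothing and the Diophantine condition. Theorem 3 applies to the non-degenerate wave packets of [9], and shows that their continuations are analytic and do not need (1.3).

(2) For $D=8$, Theorem 1(iii) has $\mu=0$. Hence the exclusion of a discrete set of values of $s$ in [9, §8.1] is necessary.

(3) We make no claim for $s<0$, nor on stability.

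## 2. Technical set-up and propositions

### 2.1. The doubled equation

We treat $u$ and $\bar u$ as independent unknowns $U=(u^+,u^-)$, with Fourier coefficients indexed by *sites* $(n,m,a)$, $a=\pm$. The norm $|m|$ is Euclidean, and we set $\Phi=1$ at $m=0$. Put
$$\|U\|_\sigma=\sum e^{\sigma(|n|+|m|)}|u^a_{n,m}|,\qquad E_0=a(|m|^2+\mu),\qquad\mathcal D=-\omega_0\hat n+E_0 .$$
For $Y=(U,\beta)$, with norm $\|U\|_\sigma+|\beta|$, and for complex $\varepsilon$ with $\operatorname{Re}\varepsilon>0$, define
$$\mathcal F(Y)=(\varepsilon^{-1}\mathcal D+\hat n+i\beta)U-\Phi\mathcal N_\varepsilon(U),\qquad\mathcal N_\varepsilon(U)=\big(f_\varepsilon(x,u^+,u^-),\,-\bar f_\varepsilon(x,u^-,u^+)\big).$$
Here $\bar f$ is obtained by conjugating the coefficients $F_{p_1,p_2}$. Fix $\sigma_0>0$ such that $\|F_{p_1,p_2}\|_{\sigma_0}\le C^{p_1+p_2}$. All exponents $\sigma$ below lie in $[\sigma_0/2,\sigma_0]$. Identities involving $\mathcal D$ or $\hat n$ are meant coefficientwise.

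We regard $\mathcal F$ as a map $\mathcal X\to\mathcal Y$, in one of two settings.

- **Case R** (real coefficients). The space $\mathcal X$ consists of the $(U,0)$ with $U$ odd and $u^-(x,t)=u^+(x,-t)$. The space $\mathcal Y$ consists of the odd $U$ with $u^-(x,t)=-u^+(x,-t)$.
- **Case C** (complex coefficients). The spaces consist of all odd $U$, and $\beta\in\mathbb C$ is free.

Averaging $U$ over these symmetries gives projections $\pi_{\mathcal X},\pi_{\mathcal Y}$ of norm one. At points of $\mathcal X$ one has $\partial_U\mathcal F\,\pi_{\mathcal X}=\pi_{\mathcal Y}\,\partial_U\mathcal F$.

The conjugation $\mathcal C(u^+,u^-,\beta)=(\overline{u^-},\overline{u^+},\bar\beta)$ satisfies $\mathcal F_{\bar\varepsilon}\circ\mathcal C=-\mathcal C\circ\mathcal F_\varepsilon$. We call a family *real* if $Y(\bar\varepsilon)=\mathcal CY(\varepsilon)$. For $\varepsilon>0$, a real zero of $\mathcal F$ solves (1.4) with mass $\mu+i\varepsilon\beta$.

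We have
$$\partial_U\mathcal F=\varepsilon^{-1}\mathcal D+\hat n+W(Y),\qquad W(Y)=i\beta-\Phi\mathcal N'_\varepsilon(U).$$
Let $W_0$ be the value of $W$ at $U^q=(q,\bar q)$ and $\beta=\varepsilon=0$. It is built from $\Phi$, $|q|^2$, $q^2$ and $\bar q^2$, and it has finite range in $(n,m)$.

Throughout Sections 2–5, $q$ solves the bifurcation equation and $\mathcal J_+$ is injective. In Case C we also assume $\ker\mathcal J_-=\mathbb Rq$. The exponent $\kappa$ is as in Theorem 3.

We shall choose a large cut-off $M$, then a large $N_0$, then a small $\eta$. Constants $C$ depend only on the equation and on $q$, while constants $C_M$ may also depend on $M$. The *high modes* are the sites with $|m|>M$, and $\chi$ is the projection onto them.

### 2.2. Matrix spaces

Fix $0<\alpha\le\min\{1,\sigma_0/4\}$, with $\alpha\le2s$ if $s>0$.

**Definition 2.1.** For $m,\tilde m\in\mathbb Z^d$ write $m\sim_r\tilde m$ if, for every $k\in\mathbb Z^d$ with $|k|\le r$, either $m\cdot k=\tilde m\cdot k$ or both numbers have modulus at least $e^r$. For $r\le0$ all points are related. A function is *locally constant* if it is constant on the classes of some $\sim_r$. We set
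$$\operatorname{Lip}g=\sup\{e^{\alpha r}|g(m)-g(\tilde m)|:\ r\ge0,\ m\sim_r\tilde m\}.$$

Each $\sim_r$ is an equivalence relation with finitely many classes. Since $e^r-l(r-l)\ge e^{r-l}$ for $0\le l\le r$,
$$m\sim_r\tilde m\ \Longrightarrow\ m+k\sim_{r-|k|}\tilde m+k.\tag{2.1}$$
Testing on unit vectors shows that $|m|,|\tilde m|\ge e^r$ if $m\sim_r\tilde m$, $m\ne\tilde m$ and $r\ge1$. Hence $\chi$ is locally constant and $\operatorname{Lip}\Phi<\infty$.

Consider operators $X$ whose $2\times2$ block from $(n',m)$ to $(n'+n,m+k)$ is a matrix $X_{n,k}(m)$ independent of $n'$. We call $n$ the *harmonic*. Put
$$\|X\|_\sigma=\sum_{n,k}e^{\sigma(|n|+|k|)}\sup_m|X_{n,k}(m)|,\qquad[X]_\sigma=\sum_{n,k}e^{\sigma(|n|+|k|)-\alpha|k|}\operatorname{Lip}X_{n,k},$$
and $|X|_\sigma=\|X\|_\sigma+[X]_\sigma$. By (2.1), shifting the argument by $k$ multiplies $\operatorname{Lip}$ by at most $e^{\alpha|k|}$. It follows that
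$$\|XX'\|_\sigma\le\|X\|_\sigma\|X'\|_\sigma,\qquad[XX']_\sigma\le[X]_\sigma\|X'\|_\sigma+\|X\|_\sigma[X']_\sigma.\tag{2.2}$$
Thus $|\cdot|_\sigma$ defines a Banach algebra, which contains $\chi$, $\Phi$ and $W(Y)$. Moreover $\|XU\|_\sigma\le\|X\|_\sigma\|U\|_\sigma$. Holomorphic dependence on a parameter is meant entrywise, with a uniform bound in norm.

### 2.3. Normal forms

An *energy* is a function $E=E_0+e_0(m,a)$, where $e_0$ is integer-valued, locally constant and bounded by $C$. For large $M$, the values of $E$ on high modes and their differences lie in the locally finite set
$$\mathcal E=\mathbb Z\cup\{e\in\mathbb Z+\{\pm\mu,\pm2\mu\}:\ |e|\ge M^2/2\}.$$
For an operator $P$ on the high modes, let $P^e$ be the part which changes $E$ by $e$.

**Lemma 2.2.** *If $|\gamma(e)|\le\gamma_0/(1+|e|)$ on $\mathcal E$, then $|\sum_e\gamma(e)P^e|_\sigma\le C_M\gamma_0|P|_\sigma$.*

*Proof.* The entries of $P_{n,k}(m)$ are multiplied by $\gamma\big(E(m+k,a')-E(m,a)\big)$. Let $m\sim_r\tilde m$ with $r\ge|k|+r_0$, where $r_0$ is large depending on $e_0$. The terms $e_0$ then agree at $m$ and $\tilde m$. What remains is $\pm(2m\cdot k+|k|^2)$ if $a=a'$, and $\pm(|m+k|^2+|m|^2+2\mu)$ otherwise. So the two arguments of $\gamma$ are either equal or both at least $e^r$ in modulus. Hence the multiplier has $\operatorname{Lip}\le2\gamma_0e^{\alpha(|k|+r_0)}$, and the weight $e^{-\alpha|k|}$ in $[\cdot]_\sigma$ absorbs this factor. ∎

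A *normal form* is an operator $Z$ on the high modes which has only the harmonic $0$ and commutes with $E$. It is diagonal in $a$, and we extend it by zero to the low modes. Put
$$\mathcal L(Z)=\varepsilon^{-1}(-\omega_0\hat n+E)+\hat n+Z,\qquad\zeta_{n,e}=n+(e-\omega_0n)/\varepsilon .$$
If $X$ has harmonic $n$ and changes $E$ by $e$, then $[\mathcal L(Z),X]=\zeta_{n,e}X+[Z,X]$.

We view the entries of $X$ as functions of $y=(m',m)\in\mathbb Z^d$, where $d=2D$, with one function for each pair of signs. Then $[Z,\cdot]$ becomes
$$\mathbb A=Z^{a'}\otimes1-1\otimes(Z^a)^T .$$
It preserves the joint level sets of $E(m',a')$ and $E(m,a)$. These *levels* are finite, and $|y|^2$ varies by at most $C$ on each of them.

Let $\mathrm d(y,y')$ be the sum of the distances between the two components of $y$ and $y'$, and put
$$\langle G\rangle_\sigma=\sup_{y'}\sum_y|G(y,y')|\,e^{\sigma\mathrm d(y,y')},$$
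maximised over the signs. This is an algebra norm and $\langle\mathbb A\rangle_\sigma\le2\|Z\|_\sigma$. Therefore
$$\langle(\zeta+\mathbb A)^{-1}\rangle_\sigma\le2/|\zeta|\qquad\text{if }|\zeta|\ge4\|Z\|_\sigma.\tag{2.3}$$
On the invariant set $\{(m',0)\}$ the operator $\mathbb A$ is $Z$ itself. So any bound on $(\zeta+\mathbb A)^{-1}$ also bounds $(\zeta+Z)^{-1}$.

**Lemma 2.3.** *Let $\langle(\zeta+\mathbb A)^{-1}\rangle_\sigma\le K$ with $K\ge1$, let $0<\delta\le\sigma_0/16$, and let $P$ have a single harmonic. The solution of $\zeta X+[Z,X]=P$ satisfies*
$$|X|_{\sigma-4\delta}\le CK^2\delta^{-6D}(1+|Z|_\sigma)|P|_\sigma .$$

*Proof.* We may take the harmonic to be $0$. Put $G=(\zeta+\mathbb A)^{-1}$, and $k(y)=m'-m$ for $y=(m',m)$. Since $|k(y)|\le|k(y')|+\mathrm d(y,y')$, for $\tau\ge\delta$ we have
$$\sum_{y'}e^{-\tau\mathrm d(y,y')-\tau|k(y')|}\le C\delta^{-2D}e^{-(\tau-\delta)|k(y)|}.\tag{2.4}$$
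With $\tau=\sigma$ this gives $\|X\|_{\sigma-2\delta}\le CK\delta^{-3D}\|P\|_\sigma$.

Now fix $m\sim_r\tilde m$ and write $\tilde X_k(m_1)=X_k(m_1+\tilde m-m)$, and likewise for $P$ and $Z$. Then $\tilde X-X=GR$, where $R=\tilde P-P-[\tilde Z-Z,\tilde X]$. Put $\tau=\sigma-2\delta-\alpha$. By (2.1), as in (2.2),
$$|R_k(m_1)|\le\big([P]_\sigma+2[Z]_\sigma\|X\|_{\sigma-2\delta}\big)\,e^{-\alpha r+\alpha|m_1-m|-\tau|k|}.$$
Evaluate $GR$ at $y=(m+k,m)$. The factor $e^{\alpha|m_1-m|}\le e^{\alpha\mathrm d(y,y')}$ is absorbed by the decay of $G$. So (2.4) bounds $\operatorname{Lip}X_k$, and summing over $k$ bounds $[X]_{\sigma-4\delta}$. ∎

### 2.4. Main propositions

The first proposition replaces self-adjointness.

**Proposition 1.** *There is $\theta=\theta(D)\ge2$ with the following property. Let $Z(\zeta)$ be normal forms for a fixed energy, holomorphic in $|\zeta|<3L$, with $|Z(\zeta)|_\sigma\le L/2$ and $L\ge1$. Let $t$ be large, depending only on $L$ and the constants $C$. Then for $|\zeta|\le2L$, outside finitely many discs with total radius at most $e^{-t}$,*
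$$\langle(\zeta+\mathbb A(\zeta))^{-1}\rangle_{\sigma-t^{-3}}\le\exp(t^\theta).$$

**Proposition 2.** *For large $M$ there are an energy $E$ and a normal form $Z_0$, both independent of $\varepsilon$, and operators $\Psi_0,P$ on the high modes, holomorphic for small $\varepsilon$, such that*
$$(\varepsilon^{-1}\mathcal D+\hat n+\chi W_0\chi)\Psi_0=\Psi_0(\mathcal L(Z_0)+P).$$
*With $\sigma=\sigma_0$ they satisfy*
$$\|Z_0\|_\sigma+\|\Psi_0^{\pm1}\|_\sigma\le C,\qquad|Z_0|_\sigma+|\Psi_0^{\pm1}|_\sigma\le C_M,\qquad|P|_\sigma\le C_M|\varepsilon|,$$
$$\langle(n+\mathbb A_0)^{-1}\rangle_\sigma\le C_M\qquad\text{for all integers }n\ne0\text{ with }\omega_0n\in\mathbb Z.\tag{2.5}$$

**Proposition 3.** *Fix $M$ large. For every large $N_0$ and every $\eta\le\eta_0(N_0)$ there is a closed set $\mathcal G\subset[1,2]$, with $\mathrm{meas}([1,2]\setminus\mathcal G)\le C_M/N_0$, such that for $\varepsilon\in\eta\mathcal G$ the map $\mathcal F$ has a real zero $Y\in\mathcal X$ with*
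$$\|Y-(U^q,0)\|_{\sigma_0/2}\le C_M\eta^\kappa .$$

**Proof of Theorem 3.** Apply Proposition 3 in Case R with $\eta=2^{-l}$, letting $N_0$ tend to infinity slowly with $l$. Take for $\mathfrak E$ the union of the sets $\eta\mathcal G$. ∎

## 3. Resolvent bounds: proof of Proposition 1

In this section finite matrices carry the $\ell^1$ operator norm. We treat the four pairs of signs separately.

**Lemma 3.1.** *Let $B(\zeta)$ be a $\nu\times\nu$ matrix, holomorphic near $|\zeta|\le2L$, with norm at most $L$. For $|\zeta|\le2L$ outside $\nu$ discs of radius $\rho<1$, one has $\|(\zeta+B(\zeta))^{-1}\|\le(24L/\rho)^\nu$.*

*Proof.* For $0\le\lambda\le1$ and $|\zeta|=2L$ we have $|\det(\zeta+\lambda B)|\ge L^\nu$. By the argument principle, $\det(\zeta+B)$ has exactly $\nu$ zeros $\zeta_i$ in the disc. Its quotient by $\prod(\zeta-\zeta_i)$ has no zeros and has modulus at least $4^{-\nu}$ on the boundary, hence everywhere in the disc. So the determinant is at least $(\rho/4)^\nu$ in modulus when all $|\zeta-\zeta_i|\ge\rho$. The cofactors are at most $(3L)^{\nu-1}$, and Cramer's rule concludes the proof. ∎

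**Lemma 3.2.** *There is $c=c(d)\ge1$ such that the following holds for large $R$. For $|\zeta|\le2L$, outside discs with total radius at most $e^{-R}$, the restriction of $\zeta+\mathbb A(\zeta)$ to every ball of radius $R$ centred in $\mathbb Z^d$ has an inverse of norm at most $\exp(R^c)$.*

*Proof.* Let $r_0=R^{d+1}$ and $r_{h+1}=r_h^3$. For $y\in\mathbb Z^d$ put
$$V_h(y)=\operatorname{span}\{k\in\mathbb Z^d:\ |k|\le r_h,\ |y\cdot k|<e^{r_h}\}.$$
These spaces increase with $h$, so $V_h(y)=V_{h+1}(y)$ for some $h\le d$. Define the *type* of $y$ to consist of the least such $h$, the space $V=V_h(y)$, and the restriction of $k\mapsto y\cdot k$ to $V$.

Two points of the same type are related by $\sim_{r_{h+1}}$. Indeed, for $|k|\le r_{h+1}$ the two scalar products agree if $k\in V$, and both have modulus at least $e^{r_{h+1}}$ otherwise. A type is determined by at most $d$ vectors of length at most $r_h$, together with as many integers of modulus below $e^{r_h}$. So there are at most $e^{(d+1)r_h}$ types with given $h$.

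Choose one point of each type. Apply Lemma 3.1 to the ball around it, with $\nu\le(3R)^d$ and $\rho=e^{-(d+2)r_h}$. The discs so obtained have total radius at most $e^{-R}$, and outside them the inverse is bounded by $\exp(r_h^2)$.

By (2.1), the matrix of any other ball with centre of the same type differs from this one, after translation, by at most
$$\nu Le^{-\alpha(r_h^3-R)}\le\tfrac12\exp(-r_h^2).$$
Its inverse is therefore bounded by $2\exp(r_d^2)\le\exp(r_{d+1})$. Take $c=(d+1)3^{d+1}$. ∎

**Proof of Proposition 1.** Put $\ell_0=t^4$, $R_i=\ell_i^{d+2}$ and $\ell_{i+1}=\ell_i^2R_i^c$. Remove the discs given by Lemma 3.2 for $R_0,\dots,R_d$. Their total radius is less than $e^{-t}$.

Let $y$ belong to the level $S$. By Lemma A1.2 there is $i\le d$ such that no $y'\in S$ satisfies $R_i<|y'-y|\le\ell_{i+1}$. Let $S_y$ be the part of $S$ within distance $R_i$ of $y$. The restriction of $\zeta+\mathbb A$ to a ball is a direct sum over levels. Hence its restriction to $S_y$ has an inverse of norm at most $\exp(R_i^c)$.

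Define $G_0$ by taking as its $y$-th column the $y$-th column of this inverse. With the weight $e^{\sigma\mathrm d(\cdot,y)}$, this column has norm at most $\exp(2R_i^c)$. The $y$-th column of $(\zeta+\mathbb A)G_0-1$ is supported in $S\setminus S_y$, hence at distance more than $\ell_{i+1}$ from $y$. With the weight $e^{(\sigma-t^{-3})\mathrm d(\cdot,y)}$, its norm is therefore at most
$$L\exp(2R_i^c-t^{-3}\ell_{i+1})\le\tfrac12 .$$
A Neumann series gives a right inverse of $\zeta+\mathbb A$, which is the inverse because the levels are finite. It is bounded by $2\exp(2R_d^c)$, and $R_d$ is a fixed power of $t$. ∎

## 4. The first normal form: proof of Proposition 2

All operators in this section act on the high modes. Write $\chi W_0\chi=W^{\rm r}+W^{\rm nr}$, where $W^{\rm r}$ collects the entries which preserve $\mathcal D$. Only finitely many harmonics occur. So Lemma 2.2, with $E=E_0$, shows that $W^{\rm r}$ lies in the algebra, and it provides $X_1$ of finite range with $[\mathcal D,X_1]=-W^{\rm nr}$. Conjugation by $1+\varepsilon X_1$ removes $W^{\rm nr}$, up to an error of norm at most $C_M|\varepsilon|$.

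An entry of $W^{\rm r}$ joining opposite signs would require $|m|^2+|m'|^2\le C$. Hence $W^{\rm r}$ is diagonal in $a$ for large $M$. It now suffices to find $\Theta$, independent of $\varepsilon$ and obeying the bounds stated for $\Psi_0$, such that
$$\Theta^{-1}\mathcal D\Theta=-\omega_0\hat n+E,\qquad\Theta^{-1}(\hat n+W^{\rm r})\Theta=\hat n+Z_0 .$$
We then take $\Psi_0=(1+\varepsilon X_1)\Theta$.

**The case $s>0$.** Here $\|W^{\rm r}\|_{\sigma_0}\le CM^{-2s}$. By (2.2), $\|\cdot\|_{\sigma_0}+\vartheta[\cdot]_{\sigma_0}$ is an algebra norm for every $\vartheta>0$. In this norm $W^{\rm r}$ is small if $M$ is large and $\vartheta$ is small. Take $E=E_0$ and $\Theta=1+X$, where $X$ commutes with $\mathcal D$ and has no harmonic $0$. The equation becomes
$$[\hat n,X]=Z_0+XZ_0-W^{\rm r}-W^{\rm r}X ,$$
so $Z_0$ must be the harmonic $0$ of $W^{\rm r}+W^{\rm r}X$. The inverse of $[\hat n,\cdot]$ on the non-zero harmonics has norm at most one. The contraction principle gives a solution with $\|X\|_{\sigma_0},\|Z_0\|_{\sigma_0}\le1/4$, and (2.5) follows from (2.3).

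**The case $s=0$.** Now $W^{\rm r}$ is Hermitian, because it consists of entries of multiplication by $\mp2|q|^2$. Consider the graph on the sites whose edges are its non-zero entries. Along an edge, $m$ and $|m|^2$ change by at most $C$. On a connected component, $m$ determines $n$, since $\omega_0\ne0$. By Lemma A1.1 the components have diameter at most $C$.

Translate the component of $(n,m,a)$ so that $(n,m)$ goes to the origin. The translated component, together with the matrix of $\hat n-n+W^{\rm r}$ on it, is a locally constant function of $m$. Indeed, apart from $\chi$, it depends only on which of finitely many numbers $m\cdot k$ take prescribed bounded values.

For each translation class of components choose a unitary matrix diagonalising $\hat n+W^{\rm r}$, with columns labelled by the sites of the component. Together these matrices form an operator $\Theta_1$ of range at most $C$, with locally constant entries. It commutes with $\mathcal D$, and
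$$\Theta_1^{-1}(\hat n+W^{\rm r})\Theta_1=\hat n+\lambda(m,a),$$
where $\lambda$ is real, locally constant and bounded by $C$.

If $\omega_0$ is irrational, take $\Theta=\Theta_1$, $E=E_0$ and $Z_0=\lambda$. Condition (2.5) is then empty.

Otherwise let $b$ be the denominator of $\omega_0$, and choose $g(m,a)\in b\mathbb Z$ with $\lambda-g\in[0,b)$. Let $\Theta_2$ move the site $(n,m,a)$ to $(n-g(m,a),m,a)$. Take
$$\Theta=\Theta_1\Theta_2,\qquad E=E_0+\omega_0g,\qquad Z_0=\lambda-g .$$
Then $\mathbb A_0$ is diagonal, with finitely many distinct entries, all in $(-b,b)$. The integers $n$ in (2.5) are non-zero multiples of $b$, so (2.5) holds. ∎

## 5. The iteration: proof of Proposition 3

### 5.1. The scheme

Write $\varepsilon=\eta\xi$, and set
$$N_j=2^jN_0,\qquad\delta_j=\frac{\sigma_0}{16(j+1)^2},\qquad\sigma_{j+1}=\sigma_j-4\delta_j,\qquad\tau_j=e^{\sqrt{N_0}-\sqrt{N_j}},$$
$$K(n)=\exp\big((2\log|n|)^\theta\big),\qquad K_j=K(N_j),\qquad\rho_0=\tfrac12,\qquad\rho_{j+1}=K_j^{-2}.$$
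For large $N_0$, the number $K_j$ exceeds every factor of the form $C_MN_j^C\delta_j^{-C}$ met below. Taking $N_0$ large and then $\eta$ small, we also have
$$K_j^{10}\big(\eta^{1/2}\tau_j+e^{-4\delta_jN_j}\big)\tau_j\le\tau_{j+1}\qquad\text{for all }j\ge0.\tag{5.1}$$

We construct closed sets $[1,2]=\mathcal G_0=\mathcal G_1\supset\mathcal G_2\supset\cdots$. Let $\mathcal O_j$ be the complex $\rho_j$-neighbourhood of $\mathcal G_j$. On $\mathcal O_j$ we construct holomorphic families $Y_j,\Psi_j,Z_j,P_j$, with $Y_j\in\mathcal X$ real and $Z_j$ a normal form, such that
$$\chi\,\partial_U\mathcal F(Y_j)\,\chi\Psi_j=\Psi_j(\mathcal L(Z_j)+P_j),\tag{5.2}$$
$$\|\mathcal F(Y_j)\|_{\sigma_j}\le C_1\eta^\kappa\tau_j,\qquad|P_j|_{\sigma_j}\le C_1\eta^{1/2}\tau_j,\tag{5.3}$$
$$\|Y_{j+1}-Y_j\|_{\sigma_j}\le K_j^2\eta^\kappa\tau_j,\qquad|Z_{j+1}-Z_j|_{\sigma_{j+1}}+|\Psi^{\pm1}_{j+1}-\Psi_j^{\pm1}|_{\sigma_{j+1}}\le K_j^7\eta^{1/2}\tau_j.\tag{5.4}$$
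Here $C_1\ge1$ depends on $M$ but not on $N_0$.

For small $\eta$, (5.4) implies that $Y_j,Z_j,\Psi_j^{\pm1}$ differ from $Y_i,Z_i,\Psi_i^{\pm1}$, for $i\le j$, by at most
$$\eta^{1/4}e^{-\sqrt{N_i}/2}\tag{5.5}$$
in the norms of index $\sigma_j$. So the bounds of Proposition 2 on $Z_0$ and $\Psi_0$, including (2.5), persist. We fix $L=L(M)\ge1$ with $|Z_j|_{\sigma_j}\le L/2$ for all $j$.

To start, write $\mathcal N_\varepsilon(U^q)=\mathcal N^{(3)}+\sqrt\varepsilon\,\mathcal N^{(4)}+O(\varepsilon)$, and let $\Pi$ project onto $\ker\mathcal D$. The first two terms have finitely many time harmonics, on which $\mathcal D^{-1}(1-\Pi)$ is bounded. Take $\beta_0=0$ and
$$U_0=U^q+\varepsilon\mathcal D^{-1}(1-\Pi)\Phi\big(\mathcal N^{(3)}+\sqrt\varepsilon\,\mathcal N^{(4)}\big).$$
By the bifurcation equation, $\mathcal F(Y_0)=-\sqrt\varepsilon\,\Pi\Phi\mathcal N^{(4)}+O(\varepsilon)=O(\eta^\kappa)$. Since $W(Y_0)-W_0=O(\eta^{1/2})$, Proposition 2 gives (5.2) and (5.3) for $j=0$.

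We now assume that the construction has been carried out up to step $j$.

### 5.2. Melnikov conditions and measure estimates

**Lemma 5.1.** *There is a closed set $\mathcal G_{j+1}\subset\mathcal G_j$, with $\mathrm{meas}(\mathcal G_j\setminus\mathcal G_{j+1})\le C_M/N_j$, such that on $\mathcal O_{j+1}$*
$$\langle(\zeta_{n,e}+\mathbb A_j)^{-1}\rangle_{\sigma_j}\le2K(\max\{|n|,N_0\})$$
*for all $|n|\le N_j$ and $e\in\mathcal E$ with $(n,e)\ne(0,0)$.*

*Proof.* For $|n|\le N_0$ nothing has to be excluded. If $e\ne\omega_0n$, then $|\zeta_{n,e}|\to\infty$ as $\eta\to0$, uniformly, because $\mathcal E$ is locally finite; so (2.3) applies. If $e=\omega_0n$, then $\zeta_{n,e}=n\ne0$. In that case either $e\in\mathbb Z$ and we use (2.5), or $|n|\ge M^2/(2|\omega_0|)$ and we use (2.3).

For $|n|>N_0$, let $i=i(n)$ be the least index with $N_i\ge16\log^2K(n)$. If $i\ge1$, then $N_{i-1}$ is bounded by a power of $\log|n|$. Hence in all cases $\rho_i\ge|n|^{-1/2}$. Moreover $i<j$ if $|n|\le N_j$.

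For $j\ge1$, let $\mathcal G_{j+1}$ be the set of $\xi\in\mathcal G_j$ at which
$$\langle(\zeta_{n,e}+\mathbb A_{i(n)})^{-1}\rangle_{\sigma_j}\le K(n)\qquad\text{for all }N_{j-1}<|n|\le N_j,\ e\in\mathcal E.\tag{5.6}$$

Fix such a pair $(n,e)$. By (2.3), condition (5.6) can fail at $\xi_*\in\mathcal G_j$ only if $\zeta_*=\zeta_{n,e}(\xi_*)$ satisfies $|\zeta_*|\le2L$. For each $n$ this leaves at most $C|n|$ values of $e$. For these, the inverse of $\xi\mapsto\zeta_{n,e}$ is
$$\xi(\zeta)=\xi_*\,\frac{\zeta_*-n}{\zeta-n}.$$
On $|\zeta|<3L$ its derivative is at most $C/|n|$, and its values lie within $CL/|n|<\rho_i$ of $\xi_*$. Hence $Z_i(\xi(\zeta))$ is holomorphic there.

Apply Proposition 1 with $\sigma=\sigma_i$ and $t=2\log|n|$, noting that $t^{-3}\le4\delta_{j-1}\le\sigma_i-\sigma_j$. It shows that (5.6) fails for this pair on a set of measure at most $C|n|^{-3}$. Summing over $e$ and $n$ gives the measure estimate.

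Finally let $N_0<|n|\le N_j$ and $\xi'\in\mathcal O_{j+1}$. Choose $\xi\in\mathcal G_{j+1}$ within $\rho_{j+1}$ of $\xi'$. Condition (5.6) for $n$ holds at $\xi$, since it was imposed at this step or an earlier one. By (2.3) we may assume $|\zeta_{n,e}(\xi')|\le2L$, and then $|\zeta_{n,e}(\xi')-\zeta_{n,e}(\xi)|\le C|n|\rho_{j+1}$. Cauchy's estimate on $\mathcal O_i$ and (5.5) give
$$\langle\mathbb A_j(\xi')-\mathbb A_i(\xi)\rangle_{\sigma_j}\le C_M|n|\rho_{j+1}+K(n)^{-2}.$$
The sum of the two differences is less than $1/(2K(n))$, so a Neumann series concludes the proof. ∎

### 5.3. The Newton step

In this subsection norms have index $\sigma_j$. Split $\mathcal X$ and $\mathcal Y$ into low and high modes, counting $\beta$ as a low variable. Call $L_{ll},L_{lh},L_{hl},L_{hh}$ the blocks of $d\mathcal F(Y_j)$. The off-diagonal blocks are bounded by $C$.

**The low block.** We claim that $L_{ll}$ has a holomorphic right inverse $G_l$ with $\|G_l\|\le C$, uniformly in large $M$.

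Consider the graph of $\Pi W_0\Pi$ on the sites of $\ker\mathcal D$. Edges between equal signs change $m$ and $|m|^2$ by bounded amounts, and there are only finitely many edges between opposite signs. By Lemma A1.1 the components are finite. Let $Q'$ be a finite symmetric union of components which contains the spectrum of $U^q$ and all sites of $\ker\mathcal D$ with $|n|\le2\|W_0\|_{\sigma_0}$. We take $M$ so large that $Q'$ consists of low modes.

On $Q'$, the map
$$(h,\beta')\mapsto\Pi(\hat n+W_0)h+i\beta'U^q$$
is onto. In Case R it is the complexification of $\mathcal J_+$, which is injective on a finite-dimensional space. In Case C it is the complexification of
$$(h_1,h_2,\beta')\mapsto(\mathcal J_+h_1,\ \mathcal J_-h_2+\beta'q).$$
This map is onto because $\Phi^{-1}\mathcal J_-$ is symmetric with kernel $\mathbb Rq$, while $\Phi^{-1}q$ is not orthogonal to $q$.

On the remaining low sites of $\ker\mathcal D$, the compression of $\hat n+W_0$ is inverted by a Neumann series. On the low sites outside $\ker\mathcal D$, one has $|\varepsilon^{-1}\mathcal D+\hat n|\ge1/(C_M\eta)$. Compose $L_{ll}$ with the direct sum of these right inverses. The result is block triangular, with the identity on the diagonal and entries bounded by $C$, up to an error which tends to zero with $\eta$. This proves the claim.

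**The high block.** Let $\Pi_j$ project onto $|n|\le N_j$, and put
$$G_h=\pi_{\mathcal X}\Psi_j\mathcal L(Z_j)^{-1}\Pi_j\Psi_j^{-1}.$$
On the high sites with given $n$ and $E=e$, the operator $\mathcal L(Z_j)$ equals $\zeta_{n,e}+Z_j$, and $|e|\ge M^2/2$. Lemma 5.1 gives $\|G_h\|\le CK_j$. By (5.2), for $g\in\mathcal Y$ on the high modes,
$$\|(L_{hh}G_h-1)g\|_{\sigma_{j+1}}\le C\big(K_j|P_j|_{\sigma_j}+e^{-4\delta_jN_j}\big)\|g\|_{\sigma_j}.\tag{5.7}$$

We claim also that
$$\|L_{lh}G_h\|\le CM^{-2}.\tag{5.8}$$
If $|n|\le N_0$, or if $|e|\le|\omega_0n|/2$, then $|\zeta_{n,e}|\ge M^2/C$ for small $\eta$. On such sites $\mathcal L(Z_j)^{-1}$ is bounded by $CM^{-2}$, by (2.3). In particular $\|G_h\|\le C$ when $j=0$.

On all other sites $|n|>N_0$ and $|m|\ge\frac12|\omega_0n|^{1/2}$. The operator $(1-\chi)W(Y_j)\Psi_j$ has norm at most $C$ and takes values in the low modes. A jump from $m$ to a low mode has length at least $|m|-M$, and it lowers the weight by at least as much. So on a function supported at $m$ this operator gains a factor $e^{-2\sigma_j(|m|-M)}$. The contribution of these sites is thus at most
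$$C\sup_{|n|>N_0}K(n)\exp\big(2\sigma_0M-\tfrac12\sigma_0|\omega_0n|^{1/2}\big),$$
which is less than $M^{-2}$ for large $N_0$. This proves (5.8).

**The correction.** The constants $C$ above do not depend on $M$. We therefore fix $M$ so that $\|L_{lh}G_hL_{hl}G_l\|\le1/2$. With $(g_l,g_h)=-\mathcal F(Y_j)$, put
$$h_l=G_l(1-L_{lh}G_hL_{hl}G_l)^{-1}(g_l-L_{lh}G_hg_h),\qquad h_h=G_h(g_h-L_{hl}h_l).$$
Then $h=(h_l,h_h)$ solves the low linearised equation exactly, and the high one up to the error (5.7). Replace $h(\xi)$ by $\frac12(h(\xi)+\mathcal Ch(\bar\xi))$, which is real and obeys the same bounds. Set $Y_{j+1}=Y_j+h$.

We obtain the first bound in (5.4), and for $j=0$ the better bound $\|h\|\le CC_1\eta^\kappa$. The nonlinear remainder is at most $C\|h\|^2$. Hence, by (5.7) and (5.1),
$$\|\mathcal F(Y_{j+1})\|_{\sigma_{j+1}}\le K_j^5\big(\eta^{1/2}\tau_j+e^{-4\delta_jN_j}\big)\eta^\kappa\tau_j\le\eta^\kappa\tau_{j+1}.$$

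### 5.4. The reduction step

Identity (5.2) holds at $Y_{j+1}$ if $P_j$ is replaced by
$$P=P_j+\Psi_j^{-1}\chi\big(W(Y_{j+1})-W(Y_j)\big)\chi\Psi_j,\qquad|P|_{\sigma_j}\le K_j^3\eta^{1/2}\tau_j .$$
Let $P^{n,e}$ be the part of $P^e$ with harmonic $n$, and let $P^>$ collect the harmonics $|n|>N_j$. For $|n|\le N_j$ and $(n,e)\ne(0,0)$ we solve
$$\zeta_{n,e}X^{n,e}+[Z_j,X^{n,e}]=-P^{n,e}.$$

Fix $n$, and consider first the $e\ne0$ with $|e|\ge2(|\omega_0|+1)|n|$. For these, $|\zeta_{n,e}|\ge|e|/(2|\varepsilon|)$. By Lemma 2.2, dividing these components by $\zeta_{n,e}$ and discarding the others is an operation of norm at most $C_M\eta$. It commutes with $[Z_j,\cdot]$, so one Neumann series solves all these equations together.

There remain at most $CN_j$ values of $e$. For each of them Lemma 2.2 gives $|P^{n,e}|_{\sigma_j}\le C_MN_j|P|_{\sigma_j}$, and we apply Lemmas 5.1 and 2.3. The sum $X$ of all the solutions satisfies
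$$|X|_{\sigma_{j+1}}\le K_j^3|P|_{\sigma_j}\le\tfrac12,\qquad[\mathcal L(Z_j),X]=P^{0,0}+P^>-P .$$

Set
$$\Psi_{j+1}=\Psi_j(1+X),\qquad Z_{j+1}=Z_j+P^{0,0},\qquad P_{j+1}=(1+X)^{-1}(PX-XP^{0,0}+P^>).$$
Then (5.2) holds at step $j+1$, and so does the second bound in (5.4). By (5.1),
$$|P_{j+1}|_{\sigma_{j+1}}\le C_M\big(|X|_{\sigma_{j+1}}+e^{-4\delta_jN_j}\big)|P|_{\sigma_j}\le\eta^{1/2}\tau_{j+1}.$$
This closes the induction.

On $\mathcal G=\bigcap_j\mathcal G_j$ the sequence $Y_j$ converges in the norm of index $\sigma_0/2$ to a real zero of $\mathcal F$. For large $N_0$ we have $\sum_{j\ge1}K_j^2\tau_j\le1$. Together with the better bound on the first correction, this shows that the limit is within $C_M\eta^\kappa$ of $(U^q,0)$. The measure estimate follows from Lemma 5.1. ∎

## 6. Proof of Theorems 1, 2 and 4

For $m^*\in\mathbb N^D$ put
$$p_*=|m^*|^2,\qquad\omega_0=p_*+\mu,\qquad\phi=\prod_i\sin m_i^*x_i,\qquad V=(4/3)^D\phi^2,$$
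and $q=p_*^{s/2}(4/3)^{D/2}e^{it}\phi$. Let $\Pi^{(p)}$ be the Fourier projection onto the sphere $|m|^2=p$, and let $V_p=\Pi^{(p)}V\Pi^{(p)}$.

The set $Q$ consists of the spheres $p_n=n\omega_0-\mu$, and $p_1=p_*$. The bifurcation equation reads $V_{p_*}\phi=\phi$. For $h=\sum h_n(x)e^{int}\in\mathcal T$,
$$(\mathcal J_\pm h)_n=nh_n-(p_*/p_n)^s\,\Pi^{(p_n)}V(2h_n\pm h_{2-n}).\tag{6.1}$$
In particular the component $n=1$ decouples from the others. We shall check that $\mathcal J_+$ is injective and that $\ker\mathcal J_-=\mathbb Rq$.

### 6.1. The fundamental mode: proof of Theorem 1

Let $m^*=(1,\dots,1)$. Odd functions have spectrum in $|m|^2\ge D$, and on the sphere $|m|^2=D$ they are multiples of $\phi$. We shall use
$$\tfrac43\sin^3x=\sin x-\tfrac13\sin3x,\qquad\tfrac43\sin^2x\,\sin3x=\tfrac23\sin3x-\tfrac13\sin x-\tfrac13\sin5x.\tag{6.2}$$
The first identity gives $V_D\phi=\phi$. On the component $n=1$ we thus have $\mathcal J_+=-2$ and $\mathcal J_-=0$.

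(i) Any other $n$ occurring in $Q$ has $(n-1)\mu\in\mathbb Z$. If $\mu$ is irrational there is none. If $\mu$ has denominator $b>1+3(4/3)^D$, then $|n|\ge b-1>3(4/3)^D$. By (6.1), the $L^2$ norm of $\mathcal J_\pm-\hat n$ is at most $3(4/3)^D$, so $\mathcal J_\pm$ is injective on these components. The harmonics $0,\pm2,\pm4$ of $F_4(x,q,\bar q)$ do not occur in $Q$, since $b>5$ in the rational case. Theorem 3 applies with exponent $1$.

(ii) Since $\omega_0>0$, the condition $p_n\ge D$ forces $n\ge1$. On each component $n\ge2$ we therefore have
$$\mathcal J_\pm=n-2(D/p_n)^sV_{p_n},\qquad p_n>D .$$
This is singular only if $n\le2(4/3)^D$ and $\frac n2(p_n/D)^s$ is an eigenvalue of $V_{p_n}$. That excludes finitely many $s$.

(iii) Here $\omega_0=8$ and $p:=p_2=D+8$. The odd functions on this sphere are spanned by $\psi_i=\sin3x_i\prod_{j\ne i}\sin x_j$. By (6.2),
$$V_p\psi_i=\tfrac23\psi_i+\tfrac19\sum_{j\ne i}\psi_j .$$
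So $\psi=\sum_i\psi_i$ is an eigenvector with eigenvalue $(D+5)/9=(p/D)^s$. Take
$$F=\partial_{\bar u}\big[\psi(x)(u^3\bar u^2+u^2\bar u^3)\big]=\psi(x)(2u^3\bar u+3u^2\bar u^2).$$
Let $u=q+h$ be a solution with $\sup|h|\le1$, and test (1.4) against $g=e^{2it}\psi$. Writing $(\cdot,\cdot)$ for the $L^2$ product, we get
$$(h,\,2|q|^2g-2p^sg)+(q^2\bar h,g)+2\sqrt\varepsilon\int\psi^2|q|^4=O(\varepsilon+\sup|h|^2).$$
The first two terms involve only finitely many Fourier coefficients of $h$, all outside $Q$. By (1.4) these coefficients are $O(\varepsilon)$. Hence $\sup|h|^2\ge c\sqrt\varepsilon$ for small $\varepsilon$. ∎

### 6.2. Arbitrary mass: proof of Theorem 2

Take distinct odd primes $l_1,\dots,l_D$ and put $m_i^*=\prod_{j\ne i}l_j$. We choose the primes so large that $p_*>2|\mu|$.

In the exponential basis, an entry of $3^DV$ between $m$ and $m'$ is non-zero only if $m_i'-m_i=\pm2m_i^*$ for $i$ in some set $I$, and $m_i'=m_i$ otherwise. It then equals $(-1)^{|I|}2^{D-|I|}$.

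Suppose also that $|m|=|m'|$. The midpoint $z=(m+m')/2$ satisfies $\sum_{i\in I}\pm m_i^*z_i=0$. Reducing modulo $l_i$ shows that $l_i$ divides $z_i$ for every $i\in I$. The pairs $\{z_i-m_i^*,\,z_i+m_i^*\}$ with $l_i\mid z_i$ are disjoint, because $l_i\nmid2m_i^*$.

Consequently $V_p$ is the compression to the sphere of $B_1\otimes\dots\otimes B_D$, where $B_i$ acts on $\ell^2(\mathbb Z)$ as
$$\frac13\begin{pmatrix}2&-1\\-1&2\end{pmatrix}$$
on each of these pairs, and as $2/3$ on the remaining integers. It follows that $0<V_p\le1$.

An eigenvector of $V_p$ with eigenvalue $1$ is also an eigenvector of $B_1\otimes\dots\otimes B_D$. Its support is therefore a union of whole boxes $z+\prod_i\{\pm m_i^*\}$. Such a box lies on a sphere centred at the origin only if $z=0$. Hence $V_p<1$ for $p\ne p_*$, while $V_{p_*}$ has the simple eigenvalue $1$, with eigenvector $\phi$. In particular $q$ solves the bifurcation equation.

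*The component $n=1$.* The operator $\mathcal J_-=1-V_{p_*}$ has kernel $\mathbb R\phi$. For $\mathcal J_+=1-3V_{p_*}$, the box with $z=0$ is an invariant block. Its odd functions are the multiples of $\phi$, on which $\mathcal J_+=-2$.

On the rest of the sphere all entries of $3^DV_{p_*}$ are even. Indeed, $|I|=D$ would give $2p_*=|m|^2+|m'|^2=2|z|^2+2p_*$, hence $z=0$. So on this part $3^{D-1}\mathcal J_+$ is an integer matrix with odd determinant. (Parity arguments of this kind appear in [9].)

*The other components.* Since $\omega_0>|\mu|$, only $n\ge0$ occurs. For $n\ge2$ we have $p_n>p_*$, so the diagonal block $np_n^s-2p_*^sV_{p_n}$ of the symmetric operator $\Phi^{-1}\mathcal J_\pm$ is positive definite. By (6.1), the only possible coupling is between $n=2$ and $n=0$. The block $-2p_*^sV_{p_0}$ for $n=0$, if present, is negative definite. A symmetric matrix with two diagonal blocks, one positive definite and one negative definite, is invertible.

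Theorem 3 now applies. ∎

### 6.3. Complex coefficients: proof of Theorem 4

In each case above we have also shown that $\ker\mathcal J_-=\mathbb Rq$. So Proposition 3 applies in Case C, and we conclude as in the proof of Theorem 3.

Suppose that $f=\partial_{\bar u}H$ with $H$ real. Multiply the equation by $\Phi^{-1}\bar u_t$, integrate in $(x,t)$ and take the real part. Every term vanishes except the one containing $\beta$, so
$$\beta\sum n|m|^{2s}|u_{n,m}|^2=0 .$$
The sum is positive because $u$ is close to $q$. Hence $\beta=0$. ∎

## Appendix A1. Separation lemmas

Let $k_1,\dots,k_j$ be independent integer vectors of length at most $\ell$, and let $P_V$ be the orthogonal projection onto their span $V$. Their Gram determinant is at least $1$, so the vectors of the dual basis have length at most $\ell^{j-1}$. Hence
$$|P_Vy|\le j\,\ell^{j-1}\max_i|y\cdot k_i|.\tag{A1.1}$$

The first lemma is a form of Bourgain's chain lemma [4]; see also [9, Appendix A6].

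**Lemma A1.1.** *If each step of a finite chain in $\mathbb Z^D$ changes $m$ and $|m|^2$ by at most $B$, then the diameter of the chain is bounded in terms of $B$ and $D$.*

*Proof.* We use induction on the dimension of the span $V$ of the steps, the case $V=\{0\}$ being trivial. Given a point $m$ of the chain, take a shortest subchain through $m$ whose steps span $V$. Removing an end point other than $m$ lowers the dimension, so this subchain has bounded diameter.

For a step $k$ starting at $m'$, the number $m'\cdot k$ is bounded by hypothesis. Hence $m\cdot k$ is bounded for every step $k$ of the subchain. By (A1.1), $P_Vm$ is bounded. Since $m-P_Vm$ is constant along the chain, the lemma follows. ∎

**Lemma A1.2.** *Suppose that $|y|^2$ varies by at most $C$ on $S\subset\mathbb Z^d$. Let $\ell_0\le\dots\le\ell_{d+1}$, with $\ell_0$ large in terms of $C$ and $d$. For every $y\in S$ there is $i\le d$ such that no $y'\in S$ satisfies $\ell_i^{d+2}<|y'-y|\le\ell_{i+1}$.*

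*Proof.* Let $V_i$ be the span of the vectors $y'-y$ with $y'\in S$ and $|y'-y|\le\ell_i$. These $d+2$ spaces are nested, so $V_i=V_{i+1}=:V$ for some $i\le d$.

Each generator $k$ of $V_i$ satisfies $\big|2y\cdot k+|k|^2\big|\le C$, hence $|y\cdot k|\le\ell_i^2$. By (A1.1), $|P_Vy|\le d\,\ell_i^{d+1}$.

If $y'\in S$ and $|y'-y|\le\ell_{i+1}$, then $y'-y\in V$. Therefore $|P_Vy'|^2-|P_Vy|^2=|y'|^2-|y|^2\le C$, and
$$|y'-y|\le|P_Vy'|+|P_Vy|\le2d\,\ell_i^{d+1}+\sqrt C\le\ell_i^{d+2}.\qquad∎$$
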